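\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Qs}{\mathcal{Q}}
\newcommand{\uQ}{\overline{Q}}
\newcommand{\lQ}{\underline{Q}}
\newcommand{\ind}[1]{\mathbb{I}_{#1}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\avg}{avg}

\title{Polynomial-Time Approximation of Time-Bounded Reachability\\
for Continuous-Time Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

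\begin{abstract}
We consider the computation of optimal time-bounded reachability probabilities for
continuous-time Markov decision processes and, more generally, of lower and upper
expectations at a fixed time for continuous-time imprecise-Markov chains. The known
algorithms are pseudo-polynomial: their cost grows at least linearly in the product of the
time horizon and the largest transition rate.

We give a fully polynomial-time approximation scheme for both problems, with the rates and
the horizon written in binary. It replaces the deadline by a short sequence of hitting
problems, each of which is solved by a homogeneous Markov chain. The analysis rests on a new
estimate: on $n$ states, the value function moves with speed $O(n/t)$ at time $t$, whatever
the rates. This order is optimal.

For reachability the scheme achieves a small relative error, and it extends to discrete time
with a binary horizon. Finally, we show that the problem is \#P-hard if the precision is
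also written in binary.
\end{abstract}

\section{Introduction}\label{sec:intro}

This work is about the complexity of \emph{time-bounded reachability} for continuous-time
Markov decision processes~\citep{miller1968,baier2005}. A controller selects the transition
rates of a system with $n$ states, and we ask for the largest or smallest probability of
reaching a target before a deadline $T$. This is a basic task in probabilistic model
checking and in reliability analysis. It is a special case of computing lower and upper
expectations at time $T$ for continuous-time \emph{imprecise-Markov
chains}~\citep{skulj2015,krak2017}.

Let $\Lambda$ be the largest rate at which a state can be left, and let $\epsilon$ be the
permitted error. The discretization of \citet{neuhausser2010} takes of the order of
$(\Lambda T)^2/\epsilon$ steps, as do the basic methods for imprecise-Markov
chains~\citep{skulj2015,krak2017,erreygers2017}. The higher-order methods of
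\citet{fearnley2016} reduce this to $(\Lambda T)^{1+1/k}\epsilon^{-1/k}$ for $k\leq4$.
Methods based on uniformization~\citep{buchholz2011,butkova2015} follow a Poisson process
that has at least $\Lambda T$ events on average. All these bounds are exponential in the
length of the input. This matters for \emph{stiff} models, in which fast repairs coexist
with rare failures. For a single Markov chain the difficulty is removed by repeated
squaring, but this is not available for the non-linear operators that arise with control.
To our knowledge, it has remained open whether the problem can be approximated in
polynomial time. For the exact threshold problem, \citet{majumdar2020} proved decidability
conditional on Schanuel's conjecture.

Our approach is related to the work of \citet{krak2022} on expected hitting times, which has
two ingredients with counterparts here. The first is that in a hitting problem, \emph{homogeneous}
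Markov chains do as well as general processes, and the value solves a time-independent
non-linear system; see also \citep{sangalli2026a,sangalli2026b} for recent work in discrete
time. The second is a re-norming device, going back to \citet{feller1953}: a weighted
supremum along the upper semigroup gives a functional that decreases under the dynamics,
and this controls the error of a discretization. Problems with a deadline are not
considered there, and homogeneous chains are not optimal for them. We will nevertheless
reduce them to hitting problems, and bound the error with an additive functional that resembles this
device.

Our first main result is a regularity estimate that involves neither the rates nor any
ergodicity assumption. If the terminal payoff lies in $[0,1]$, then the time derivative of
the value function is at most $4n/t$ at time $t$ (Theorem~\ref{thm:speed}).

Our second main result is the approximation scheme. For any terminal payoff it runs in time
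polynomial in the input length and $1/\epsilon$ (Theorem~\ref{thm:general}). For
reachability, $O(n^2\epsilon^{-2}\log(2/\epsilon))$ linear programs suffice, independently
of $\Lambda$ and $T$, and a \emph{relative} error $\epsilon$ is also attainable in
polynomial time (Theorem~\ref{thm:reach}). The latter holds for discrete-time decision
processes with a binary horizon too, although computing exactly optimal policies for such
horizons is EXPTIME-complete~\citep{balaji2019}. Our third main result is that the
dependence on $1/\epsilon$ cannot be improved to one on $\log(1/\epsilon)$, unless \#P
problems can be solved in polynomial time (Theorem~\ref{thm:hard}).

We fix the setting in Section~\ref{sec:prelim}, and introduce the hitting problems in
Section~\ref{sec:hitting}. Section~\ref{sec:regularity} contains the regularity estimates,
Section~\ref{sec:limits} the complexity results, and Section~\ref{sec:summary} a summary.
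Short proofs are given in the text, and all others are in the appendices.

\section{Preliminaries}\label{sec:prelim}

The state space $\X$ has $n\geq2$ elements. For $f\in\R^\X$ we write $\max f$ and $\min f$
for its extreme values, $\osc f:=\max f-\min f$, and $\norm{f}:=\max|f|$. Inequalities
between functions are pointwise. The indicator of $A\subseteq\X$ is $\ind{A}$, and
$\ones:=\ind{\X}$.

\subsection{Decision Processes \& Sets of Rate Matrices}

A \emph{row} at $x\in\X$ is a vector $q\in\R^\X$ with $q(y)\geq0$ for $y\neq x$ and
$\sum_yq(y)=0$. For each $x$ we are given a non-empty polytope $\Qs_x$ of rows at $x$. Let
$\Qs$ be the set of rate matrices whose $x$-row lies in $\Qs_x$ for every $x$. Its
\emph{upper} and \emph{lower rate operators} are
\[
 \uQ f(x):=\max_{q\in\Qs_x}q\cdot f\qquad\text{and}\qquad
 \lQ f(x):=\min_{q\in\Qs_x}q\cdot f .
\]
We fix $\Lambda>0$ such that $-q(x)\leq\Lambda$ for all $x$ and $q\in\Qs_x$. A Markov
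decision process is the case in which $\Qs_x$ is the convex hull of a list of rows, one for
each action. The controller may change its action at any time.

\subsection{Rate Operators}

We call $H:\R^\X\to\R^\X$ a \emph{monotone rate operator}, with bound $\Lambda$, if
\begin{enumerate}
 \item[(H1)] $f\leq g$ implies $(I+H/\Lambda)f\leq(I+H/\Lambda)g$;
 \item[(H2)] $H(cf+\mu\ones)=cHf$ for all $c\geq0$ and $\mu\in\R$.
\end{enumerate}
Examples are $\uQ$, $\lQ$, and every $Q\in\Qs$. If $H$ is such an operator, then so is its
\emph{conjugate} $f\mapsto-H(-f)$, and so is $cH$ for $c>0$, with bound $c\Lambda$. From
now on $H$ denotes any monotone rate operator.

By (H1) and (H2), the map $I+H/\Lambda$ is non-expansive, and it takes $f$ to a function
with values in $[\min f,\max f]$. Hence $H$ is Lipschitz and
\begin{equation}\label{eq:crude}
 \norm{Hf}\leq\Lambda\osc f .
\end{equation}
The equation $v'=Hv$ with $v(0)=f$ therefore has a unique, continuously differentiable,
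global solution. We denote it by $v(t)=e^{Ht}f$, and its value in $x$ by $v(t,x)$. The
following comparison principles are standard.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
 \item[(i)] If $f-g$ attains its maximum in $x$, then $Hf(x)\leq Hg(x)$.
 \item[(ii)] If $y,z:[0,\infty)\to\R^\X$ are locally Lipschitz, with $y'\leq Hy$ and
 $z'\geq Hz$ almost everywhere, then $\max(y(t)-z(t))$ is non-increasing in $t$. In
 particular, $\max(e^{Ht}f-e^{Ht}g)\leq\max(f-g)$ and $\min f\leq e^{Ht}f\leq\max f$.
 \item[(iii)] For every $h>0$ and $g\in\R^\X$, the system $u-hHu=g$ has a unique solution
 $u=:J_hg$. It holds that $\max(J_hf-J_hg)\leq\max(f-g)$, so $J_h$ is order-preserving and
 non-expansive.
\end{enumerate}
\end{lemma}

\subsection{Time-Bounded Inferences}

The largest and smallest expectations of $f(X_T)$ that the controller can achieve, as
functions of the initial state, are $e^{\uQ T}f$ and $e^{\lQ T}f$ \citep{miller1968}. These
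are also the upper and lower expectations for the imprecise-Markov chain described by
$\Qs$, both for the set of Markov chains and for the set of general processes compatible
with $\Qs$ \citep{skulj2015,krak2017}. Our results are statements about these two vectors.

A non-empty set $A\subset\X$ is \emph{absorbing} if $Hf(x)=0$ for all $f$ and all $x\in A$.
Making the target absorbing does not change the probability of reaching it, so time-bounded
reachability is the case $f=\ind{A}$ with $A$ absorbing. Then $H\ind{A}\geq0$ by
Lemma~\ref{lem:basic}(i). It follows from Lemma~\ref{lem:basic} that $e^{Ht}\ind{A}$ is
non-decreasing in $t$, and that $J_h^j\ind{A}$ and, if $h\Lambda\leq1$, $(I+hH)^j\ind{A}$
are non-decreasing in $j$. All of them lie between $\ind{A}$ and $\ones$.

An \emph{input} consists of $T>0$, the payoff $f$, and the polytopes $\Qs_x$, each given by
a list of rows or by linear inequalities. All numbers are rational and written in binary,
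and $L$ is the total length. We take $\Lambda$ rational, of length polynomial in $L$.

\section{Hitting Problems}\label{sec:hitting}

We now replace the deadline by a random one. This technique is due to \citet{ross1987} for
Markov chains, and to \citet{carr1998} and \citet{bouchard2005} for control problems.

\subsection{Exponential Deadlines}

Give each state an absorbing copy, to which it jumps at rate $1/h$, and pay $g(x)$ when the
copy of $x$ is hit. The system $u-hHu=g$ is the counterpart, for this hitting problem, of
the system for expected hitting times in \citep{krak2022}. As there, a homogeneous chain is
optimal. This gives the classical linear program for discounted problems
\citep{depenoux1963}.

\begin{proposition}\label{prop:lp}
Let $H=\uQ$. There is some $Q\in\Qs$ with $J_hg=(I-hQ)^{-1}g$. Moreover, $J_hg$ is the
unique minimizer of $\sum_xw(x)$ subject to $w-h\uQ w\geq g$. For rational $h$ and $g$, and
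for both $H=\uQ$ and $H=\lQ$, the vector $J_hg$ can be computed exactly in polynomial time.
\end{proposition}
\begin{proof}
Let $u=J_hg$. The rows can be chosen separately, so there is $Q\in\Qs$ with $Qu=\uQ u$.
This gives the first claim. The vector $u$ is feasible, and every feasible $w$ satisfies
$w=J_h(w-h\uQ w)\geq J_hg$. This gives the second.

If $\Qs_x$ is given by a list of rows, the constraint at $x$ is one linear inequality per
row. If $\Qs_x=\{q:Bq\leq c\}$, then by duality it is equivalent to the existence of
$y\geq0$ with $B^{\top}y=w$ and $h\,c\cdot y\leq w(x)-g(x)$. In both cases we obtain a
linear program of polynomial size, which can be solved in polynomial time
\citep{khachiyan1979}. The case $H=\lQ$ follows by conjugacy.
\end{proof}

\subsection{Comparing Two Clocks}

Applying $J_h$ a total of $k$ times corresponds to the deadline $\Gamma_k$, the sum of $k$
independent exponential variables with mean $h$; we set $\Gamma_0:=0$. The controller then
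observes how many phases remain. To compare this with the original problem we use a form of
the estimates of \citet{miyadera1970} and \citet{crandall1971}.

\begin{proposition}\label{prop:clocks}
Let $v(t)=e^{Ht}g$. Let $u_j=J_h^jg$ for all $j$, or let $h\Lambda\leq1$ and
$u_j=(I+hH)^jg$ for all $j$. Let $\psi:\R\to\R$ be a Borel function of at most linear
growth, and let $\varsigma\in\{-1,1\}$. Suppose that
\[
 \varsigma(u_j-g)\leq\E\psi(\Gamma_j)\quad\text{for all $j\geq1$},\qquad
 \varsigma(g-v(t))\leq\psi(-t)\quad\text{for all $t\geq0$}.
\]
Then $\varsigma(u_k-v(t))\leq\E\psi(\Gamma_k-t)$ for all $k\geq0$ and $t\geq0$.
\end{proposition}

\begin{corollary}\label{cor:cl}
For all $g$, $t>0$ and $k\geq1$, it holds that
$\norm{J_{t/k}^kg-e^{Ht}g}\leq t\norm{Hg}/\sqrt{k}$.
\end{corollary}
\begin{proof}
Let $M=\norm{Hg}$ and $h=t/k$. We have $\norm{J_hg-g}=\norm{J_hg-J_h(g-hHg)}\leq hM$, so
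$\norm{u_j-g}\leq jhM$. Lemma~\ref{lem:basic}(ii), applied to $v(s)$ and $g\pm sM\ones$,
gives $\norm{v(s)-g}\leq sM$. Now take $\psi(s)=M|s|$ with both signs, and note that
$\Gamma_k$ has mean $t$ and variance $t^2/k$.
\end{proof}

\begin{corollary}\label{cor:sandwich}
Let $A$ be absorbing and $g=\ind{A}$. For either sequence in
Proposition~\ref{prop:clocks},
\[
 v(t)-\Prob(\Gamma_k<t)\leq u_k\leq v(t)+\Prob(\Gamma_k>t).
\]
\end{corollary}
\begin{proof}
Both $u_j$ and $v(t)$ lie between $\ind{A}$ and $\ones$. Take $\psi=\ind{(0,\infty)}$ with
$\varsigma=1$, and $\psi=\ind{(-\infty,0)}$ with $\varsigma=-1$.
\end{proof}

Combined with~\eqref{eq:crude}, Corollary~\ref{cor:cl} still requires
$(\Lambda T/\epsilon)^2$ steps. To do better, we must show that the solution slows down.

\section{Rate-Free Regularity}\label{sec:regularity}

\subsection{Re-Norming Along the Semigroup}

The norm used by \citet{krak2022} is a supremum over the future of an upper semigroup,
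weighted by $e^{\xi s}$ for a rate of decay $\xi$. We have no rate of decay that is uniform
over all models. Our functional has a similar form, with an additive weight whose rate is a free parameter:
for $p>0$, let
\begin{equation}\label{eq:renorm}
 \Phi_p(g):=\sup_{s\geq0}\Bigl(\max\bigl(e^{Hs}g-g\bigr)-ps\Bigr).
\end{equation}
By the semigroup property and Lemma~\ref{lem:basic}(ii), $\Phi_p(e^{Ht}f)$ is
non-increasing in $t$. It will turn out that its rate of decrease is the amount by which
the velocity of one of the coordinates exceeds $p$. There are only $n$ such velocities, so
this amount cannot be small for most $p$. Integrating over $p$ gives the following
inequality.

\begin{proposition}\label{prop:dissipation}
Let $m(t):=\max(He^{Ht}f)$. Then $m$ is continuous, non-negative and non-increasing, and
\[
 \int_t^\infty m(r)^2\dd r\leq2n\,(\osc f)\,m(t)\qquad\text{for all $t\geq0$.}
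\]
\end{proposition}

From this we obtain our first main result.

\begin{theorem}\label{thm:speed}
For every monotone rate operator $H$ on $n$ states, every $f\in\R^\X$ and every $t>0$,
\[
 \norm{He^{Ht}f}\leq\frac{4n\osc f}{t}.
\]
\end{theorem}
\begin{proof}
By conjugacy it suffices to bound $m(t)$, and we may assume $m(t)>0$. Let $D=\osc f$ and
$y(s)=\int_s^\infty m(r)^2\dd r$. On $[0,t)$ we have $y>0$, and
Proposition~\ref{prop:dissipation} gives $(1/y)'=m^2/y^2\geq(2nD)^{-2}$. Hence
\[
 \tfrac t2\,m(t)^2\leq y(t/2)\leq\tfrac2t\,(2nD)^2. \qedhere
\]
\end{proof}

The order $n$ is optimal, already for a single rate matrix. Let $n\geq3$,
$\X=\mathbb{Z}/n\mathbb{Z}$, $Qg(x)=g(x+1)-g(x)$ and $f(x)=\cos(2\pi x/n)$. With
$\mu=e^{2\pi i/n}-1$ we have $Qe^{Qt}f(x)=\mathrm{Re}(\mu e^{\mu t}e^{2\pi ix/n})$, whose
maximum is at least $|\mu|e^{t\,\mathrm{Re}\,\mu}\cos(\pi/n)$. For
$t=1/|\mathrm{Re}\,\mu|$ this gives $t\norm{Qe^{Qt}f}\geq\cot(\pi/n)/e$. The same cycle is
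extremal for the theorem of \citet{dmitriev1946}, which confines the eigenvalues of a rate
matrix to a sector. Theorem~\ref{thm:speed} can be read as a non-linear counterpart of that
result in norm.

\subsection{Absorbing Targets}

For reachability, a bound of order $n/t$ is easier, because the $n$ coordinates are
monotone and so have total variation at most $n$. An observation of this kind is used in
reinforcement learning by \citet{zhang2024}. For relative errors we need a multiplicative
statement.

\begin{proposition}\label{prop:steepest}
Let $A$ be absorbing and $v(t)=e^{Ht}\ind{A}$. Then $v(ct)\leq c^{|A^c|}v(t)$ for all
$c\geq1$ and $t\geq0$.
\end{proposition}

For a single Markov chain, this follows from the steepest increase property of phase-type
densities, conjectured by \citet{ocinneide1999} and proved by \citet{yao2002}. The exponent
cannot be lowered, as a pure birth chain shows for $t\to0$.

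\section{Time-Bounded Inferences as Limits}\label{sec:limits}

Theorem~\ref{thm:speed} says that on $[t,2t]$, the product of the length of the interval
and the speed of the solution is at most $4n\osc f$. By Corollary~\ref{cor:cl}, the same
number of phases will then serve for every such interval. There are only logarithmically
many dyadic intervals between $1/\Lambda$ and $T$, and this yields our second main result.

\begin{theorem}\label{thm:general}
Given an input and a rational $\epsilon\in(0,1)$, the vectors $e^{\uQ T}f$ and
$e^{\lQ T}f$ can be computed with error at most $\epsilon\osc f$, in time polynomial in
$L$ and $1/\epsilon$. It suffices to solve $O(n^2\epsilon^{-2}\log^3(2+\Lambda T))$ of the
linear programs in Proposition~\ref{prop:lp}.
\end{theorem}

For reachability, phases of equal mean length are enough.

\begin{proposition}\label{prop:uniform}
Let $A$ be absorbing, $v(t)=e^{Ht}\ind{A}$, $T>0$ and $\epsilon,\delta\in(0,1)$. Let
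$k\geq64n^2\epsilon^{-2}\log(1/\delta)$ and $h=T/k$. Let $u_k=J_h^k\ind{A}$, or let
$h\Lambda\leq1$ and $u_k=(I+hH)^k\ind{A}$. Then, pointwise,
\[
 |u_k-v(T)|\leq\tfrac{\epsilon}{2}\,v(T)+\delta .
\]
\end{proposition}
\begin{proof}
Let $\eta=\epsilon/(4n)$. The Chernoff bounds for the gamma distribution give
\begin{equation}\label{eq:chernoff}
 \Prob\bigl(\Gamma_k>(1+\eta)kh\bigr)\leq e^{-k\eta^2/4}\leq\delta,\qquad
 \Prob\bigl(\Gamma_k<(1-\eta)kh\bigr)\leq e^{-k\eta^2/2}\leq\delta .
\end{equation}
By Corollary~\ref{cor:sandwich} at the times $(1\pm\eta)T$, and
Proposition~\ref{prop:steepest},
\[
 (1-\eta)^nv(T)-\delta\leq u_k\leq(1+\eta)^nv(T)+\delta .
\]
Finally, $(1-\eta)^n\geq1-\epsilon/4$ and
$(1+\eta)^n\leq e^{\epsilon/4}\leq1+\epsilon/2$.
\end{proof}

\begin{theorem}\label{thm:reach}
Let $A$ be absorbing and let $\epsilon\in(0,1)$ be rational. The maximal and minimal
probabilities of reaching $A$ by time $T$ can be computed, for all initial states, in time
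polynomial in $L$ and $1/\epsilon$,
\begin{enumerate}
 \item[(i)] with absolute error at most $\epsilon$, by solving
 $O(n^2\epsilon^{-2}\log(2/\epsilon))$ of the linear programs in
 Proposition~\ref{prop:lp};
 \item[(ii)] with relative error at most $\epsilon$.
\end{enumerate}
\end{theorem}

The homogeneous chains that solve the successive hitting problems also provide a policy.

\begin{corollary}\label{cor:policy}
Let $A$ be absorbing, $x\in\X$ and $\epsilon\in(0,1)$. There is a Markov chain with rate
matrices in $\Qs$, homogeneous on each of at most
$\lceil64n^2\epsilon^{-2}\log(8/\epsilon)\rceil$ intervals that partition $[0,T]$, which
reaches $A$ from $x$ by time $T$ with probability at least
$e^{\uQ T}\ind{A}(x)-\epsilon$.
\end{corollary}

Since Proposition~\ref{prop:uniform} covers explicit steps as well, we can also pass from
continuous time back to discrete time.

\begin{corollary}\label{cor:discrete}
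For a discrete-time Markov decision process with rational transition probabilities and a
horizon $K$ written in binary, the maximal and minimal probabilities of reaching a target
within $K$ steps can be computed with relative error $\epsilon$, in time polynomial in the
input length and $1/\epsilon$.
\end{corollary}

Our last main result shows that an approximation scheme is the most that can be expected.

\begin{theorem}\label{thm:hard}
If $\epsilon$ is written in binary, then computing the maximal time-bounded reachability
probability with absolute error $\epsilon$ is \#P-hard under Turing reductions. This holds
for $T=1$ and acyclic decision processes with at most two actions per state.
\end{theorem}

\section{Summary \& Conclusion}\label{sec:summary}

We have shown that time-bounded reachability for continuous-time Markov decision processes
has a fully polynomial-time approximation scheme, and that it is \#P-hard at exponential
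precision. With absolute error, the positive result holds for all lower and upper
expectations at a fixed time. The method reduces a problem with a deadline to hitting
problems, and its error is controlled by the bound $\norm{He^{Ht}f}\leq4n\osc f/t$.

The error estimates use only (H1) and (H2). They therefore apply to the min--max operators
of continuous-time Markov games too, and reduce those games to polynomially many discounted
games. We do not claim a polynomial-time algorithm in that case. We have also not optimized
the number of phases, and the unconditional decidability of the exact threshold problem is
not addressed here.

\appendix

\section{Proofs and Lemmas for Sections~\ref{sec:prelim} and~\ref{sec:hitting}}

We repeatedly use the following fact. If $a\geq b$ near an interior point $t$, with
$a(t)=b(t)$, and both functions are differentiable at $t$, then $a'(t)=b'(t)$.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
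(i) Let $\mu=f(x)-g(x)$. Then $f\leq g+\mu\ones$, so (H1) and (H2) give
$f+Hf/\Lambda\leq g+\mu\ones+Hg/\Lambda$. Evaluate this in $x$.

(ii) The function $a(t)=\max(y(t)-z(t))$ is locally Lipschitz. For almost every $t$, and a
state $x$ attaining the maximum, we have
$a'(t)=y'(t,x)-z'(t,x)\leq Hy(t)(x)-Hz(t)(x)\leq0$ by (i). The two special cases follow,
since constant functions are stationary solutions.

(iii) The system is equivalent to
\[
 u=\frac{g+h\Lambda(I+H/\Lambda)u}{1+h\Lambda},
\]
and the right-hand side is a strict contraction in $u$. If $u=J_hf$, $w=J_hg$, and $u-w$ is
maximal in $x$, then (i) gives
$\max(u-w)=f(x)-g(x)+h(Hu(x)-Hw(x))\leq\max(f-g)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clocks}]
By conjugacy we may assume $\varsigma=1$. Let $a_j(t)=\max(u_j-v(t))$, which is Lipschitz
in $t$. We claim that for $j\geq1$ and almost every $t$,
\begin{equation}\label{eq:recursion}
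 h\,a_j'(t)\leq a_{j-1}(t)-a_j(t).
\end{equation}
Let $x$ attain the maximum in $a_j(t)$, so that $a_j'(t)=-Hv(t)(x)$. If $u_j=J_hu_{j-1}$,
then Lemma~\ref{lem:basic}(i) gives
\[
 -hHv(t)(x)\leq-hHu_j(x)=u_{j-1}(x)-u_j(x)\leq a_{j-1}(t)-a_j(t).
\]
If $u_j=(I+hH)u_{j-1}$ with $h\Lambda\leq1$, then $I+hH$ is order-preserving. Applying it
to $u_{j-1}\leq v(t)+a_{j-1}(t)\ones$ gives $u_j\leq v(t)+hHv(t)+a_{j-1}(t)\ones$.
Evaluating in $x$ yields~\eqref{eq:recursion} again.

Integrating~\eqref{eq:recursion}, we find
\[
 a_j(t)\leq e^{-t/h}a_j(0)+\int_0^t\frac{e^{-s/h}}{h}\,a_{j-1}(t-s)\dd s .
\]
The functions $b_j(t)=\E\psi(\Gamma_j-t)$ satisfy the same relation with equality. To see
this, condition on one of the exponential summands, and use its lack of memory when it
exceeds $t$. The hypotheses say that $a_j(0)\leq b_j(0)$ for $j\geq1$, and that
$a_0\leq b_0$. Hence $a_k\leq b_k$ by induction.
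\end{proof}

\section{Proofs and Lemmas for Section~\ref{sec:regularity}}

\begin{proof}[Proof of Proposition~\ref{prop:dissipation}]
Let $v(t)=e^{Ht}f$ and $D=\osc f$. For each $s\geq0$, Lemma~\ref{lem:basic}(ii) shows that
\begin{equation}\label{eq:shift}
 t\mapsto\max\bigl(v(t+s)-v(t)\bigr)\quad\text{is non-increasing.}
\end{equation}
Dividing by $s$ and letting $s\to0$, we see that $m(t)=\max v'(t)$ is non-increasing. It is
clearly continuous. It is non-negative because $Hv(t)\geq0$ in a state where $v(t)$ is
minimal, by Lemma~\ref{lem:basic}(i).

For $p>0$ let $\phi(t,p)=\Phi_p(v(t))$, with $\Phi_p$ as in~\eqref{eq:renorm}. That is,
\[
 \phi(t,p)=\sup_{b\geq t}\,\max_{x\in\X}\,\bigl(v(b,x)-v(t,x)-p(b-t)\bigr).
\]
Since $v$ takes values in $[\min f,\max f]$, the supremum is attained and
$0\leq\phi\leq D$. By~\eqref{eq:shift}, $\phi(\cdot,p)$ is non-increasing, and it is
Lipschitz because $v$ is. If $p\geq m(t)$, then no coordinate has velocity above $p$ after
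time $t$, so $\phi(t,p)=0$. If $p<m(t)$, then some coordinate has velocity above $p$ at
time $t$, so $\phi(t,p)>0$. In particular,
\begin{equation}\label{eq:area}
 \int_0^\infty\phi(t,p)\dd p\leq D\,m(t).
\end{equation}

Define the Borel function
\[
 \gamma(t,p):=\min\{v'(t,x)-p\,:\,x\in\X,\ v'(t,x)\geq p\}\quad\text{if $0<p<m(t)$,}
\]
and $\gamma(t,p):=0$ otherwise. Fix $p>0$, and let $t>0$ be a point at which
$\phi(\cdot,p)$ is differentiable. We claim that
\begin{equation}\label{eq:gap}
 -\partial_t\phi(t,p)\geq\gamma(t,p).
\end{equation}
This is clear if $p\geq m(t)$. Otherwise $\phi(t,p)>0$, so the supremum is attained by some
$x$ and some $b>t$. For all $r$ near $t$ we then have
\[
 \phi(r,p)\geq v(b,x)-v(r,x)-p(b-r),
\]
with equality at $r=t$. Hence $-\partial_t\phi(t,p)=v'(t,x)-p$. This number is non-negative
because $\phi(\cdot,p)$ is non-increasing. It is therefore one of the candidates in the
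definition of $\gamma(t,p)$, which proves~\eqref{eq:gap}.

Now fix $r$. The positive numbers among the velocities $v'(r,x)$ divide $(0,m(r)]$ into at
most $n$ intervals, of lengths $l_1,l_2,\ldots$, say. On each of them $\gamma(r,\cdot)$ is
the distance to the right endpoint. By the Cauchy--Schwarz inequality,
\[
 \int_0^\infty\gamma(r,p)\dd p=\frac12\sum_il_i^2\geq\frac{m(r)^2}{2n}.
\]
Using Tonelli's theorem, then~\eqref{eq:gap} with $\phi\geq0$, and
finally~\eqref{eq:area}, we obtain
\[
 \int_t^\infty\frac{m(r)^2}{2n}\dd r
 \leq\int_0^\infty\!\!\int_t^\infty\gamma(r,p)\dd r\dd p
 \leq\int_0^\infty\phi(t,p)\dd p\leq D\,m(t). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:steepest}]
Fix $c\geq1$. For $t,r,z\geq0$, let
\[
 N_t(r):=\bigl|\{y\in A^c:v(t,y)>r\}\bigr|,\qquad
 G_t(z):=\int_0^zc^{N_t(r)}\dd r,\qquad U(t,x):=G_t(v(t,x)).
\]
Each $G_t$ is increasing and concave. Since $v$ is non-decreasing and Lipschitz in $t$, so
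is $U$. We also have $U(0)=\ind{A}$ and $U(t)\leq c^{|A^c|}v(t)$. We will show that
$U'\geq cHU$ wherever $U$ is differentiable. Lemma~\ref{lem:basic}(ii), applied to the
operator $cH$, then gives $v(ct)\leq U(t)$, as required.

For $x\in A$ we have $U'(t,x)\geq0=cHU(t)(x)$. So let $x\in A^c$, and put
$\beta=c^{N_t(v(t,x))}$. This is the right derivative of $G_t$ at $v(t,x)$. By concavity,
$U(t)-\beta v(t)$ attains its maximum in $x$. Lemma~\ref{lem:basic}(i) and (H2) give
\begin{equation}\label{eq:concave}
 HU(t)(x)\leq\beta\,Hv(t)(x)=\beta\,v'(t,x).
\end{equation}
Next let $s>0$ be small, and let $v(t,x)\leq r<v(t+s,x)$. Every $y\in A^c$ with
$v(t,y)>v(t,x)$ satisfies $v(t+s,y)>r$, by continuity, and so does $x$ itself. Hence
$c^{N_{t+s}(r)}\geq c\beta$. Since also $G_{t+s}\geq G_t$, we find
\[
 U(t+s,x)-U(t,x)\geq c\beta\bigl(v(t+s,x)-v(t,x)\bigr).
\]
Thus $U'(t,x)\geq c\beta v'(t,x)$, and~\eqref{eq:concave} completes the proof.
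\end{proof}

\section{Proofs and Lemmas for Section~\ref{sec:limits}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $H$ be $\uQ$ or $\lQ$. The case of constant $f$ is trivial, so by (H2) we may assume
$\min f=0$ and $\max f=1$. Let $v(t)=e^{Ht}f$, and let $\ell\geq0$ be the least integer
with $2^{-\ell}\Lambda T\leq1$. Put $t_{-1}=0$ and $t_i=2^{i-\ell}T$ for
$0\leq i\leq\ell$, and let $d_i=t_i-t_{i-1}$. Then
\[
 d_i\norm{Hv(t_{i-1})}\leq4n\qquad\text{for all $0\leq i\leq\ell$.}
\]
For $i=0$ this follows from~\eqref{eq:crude}. For $i\geq1$ it follows from
Theorem~\ref{thm:speed}, because $d_i=t_{i-1}$.

Let $k=\lceil(8n(\ell+1)/\epsilon)^2\rceil$, and define $w_{-1}=f$ and
$w_i=J_{d_i/k}^kw_{i-1}$. By non-expansiveness and Corollary~\ref{cor:cl}, applied to
$g=v(t_{i-1})$,
\[
 \norm{w_i-v(t_i)}\leq\norm{w_{i-1}-v(t_{i-1})}+\frac{4n}{\sqrt k}.
\]
Hence $\norm{w_\ell-v(T)}\leq\epsilon/2$.

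Computing $w_\ell$ takes $N=k(\ell+1)$ applications of Proposition~\ref{prop:lp}. After
each of them we round to a dyadic grid, with error at most $\epsilon/(2N)$. By
non-expansiveness, this changes the result by at most $\epsilon/2$ in total. It also keeps
the length of every linear program polynomial. Since $\ell+1=O(\log(2+\Lambda T))$ is
polynomial in $L$, the result follows.
\end{proof}

For relative errors we need a lower bound on the non-zero values.

\begin{lemma}\label{lem:positive}
Let $A$ be absorbing, $v(t)=e^{Ht}\ind{A}$ and $F=I+H/\Lambda$. Let $R$ be the support of
$F^n\ind{A}$, and let $\omega$ be its least positive value. Outside $R$, the functions
$v(t)$ and $F^j\ind{A}$ vanish for all $t$ and $j$. On $R$,
\[
 v(T)\geq v_*(T):=\frac\omega2\,\min\Bigl\{1,\frac{\omega\Lambda T}{2n}\Bigr\}^n .
\]
\end{lemma}
\begin{proof}
If $w\geq0$ has support $S$, then $w$ lies between two positive multiples of $\ind{S}$. By
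(H1) and (H2), $Fw$ then has the same support as $F\ind{S}$. The supports of $F^j\ind{A}$
increase with $j$, so they are constant from $j=n$ onwards. It follows that $F\ind{R}$ has
support $R$. Hence $F\ind{R}\leq\ind{R}$, that is, $H\ind{R}\leq0$. Therefore
$F^j\ind{A}\leq\ind{R}$ and, by Lemma~\ref{lem:basic}(ii), $v(t)\leq\ind{R}$.

Now apply Corollary~\ref{cor:sandwich} to the explicit sequence with $h=1/\Lambda$ and
$k=n$, at time $t_*=2n/(\omega\Lambda)$. Markov's inequality gives
$\Prob(\Gamma_n>t_*)\leq\omega/2$, so $v(t_*)\geq\omega/2$ on $R$. The bound follows by
monotonicity if $T\geq t_*$, and from Proposition~\ref{prop:steepest} otherwise.
\end{proof}

For $H=\uQ$ or $H=\lQ$, each application of $F$ takes inner products with vertices of the
polytopes $\Qs_x$. These vertices have length polynomial in $L$. So $F^n\ind{A}$, $R$ and
$v_*(T)$ can be computed exactly in polynomial time, and $\log(1/v_*(T))$ is polynomial
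in $L$.

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
We compute $J_{T/k}^k\ind{A}$ with $k$ as in Proposition~\ref{prop:uniform}, rounding each
step with error at most $\delta/k$. The total error is at most
$\frac\epsilon2v(T)+2\delta$. For (i), take $\delta=\epsilon/4$. For (ii), take
$\delta=\epsilon v_*(T)/4$ and return zero outside $R$. By Lemma~\ref{lem:positive} the
error is then at most $\epsilon v(T)$ in every state. In both cases $k$ and
$\log(1/\delta)$ are polynomial in $L$ and $1/\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:policy}]
Let $k$ be the stated number of intervals. Put $H=\uQ$, $v(t)=e^{Ht}\ind{A}$,
$\delta=\epsilon/8$, $\eta=\epsilon/(4n)$, $T'=T/(1+\eta)$, $h=T'/k$ and
$u_j=J_h^j\ind{A}$. By Propositions~\ref{prop:uniform} and~\ref{prop:steepest},
\[
 u_k\geq(1-\epsilon/2)(1+\eta)^{-n}v(T)-\delta\geq v(T)-3\epsilon/4-\delta .
\]
By Proposition~\ref{prop:lp} there are $Q_j\in\Qs$ with $u_j=(I-hQ_j)^{-1}u_{j-1}$. If
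$\theta_1,\ldots,\theta_k$ are independent exponential variables with mean $h$, this means
that
\[
 u_k=\E\bigl[e^{Q_k\theta_k}\cdots e^{Q_1\theta_1}\ind{A}\bigr].
\]
Consider the chain that uses $Q_k$ for time $\theta_k$, then $Q_{k-1}$ for time
$\theta_{k-1}$, and so on, and keeps $Q_1$ at the end. If $\sum_j\theta_j\leq T$, its
probability of being in the absorbing set $A$ at time $T$ is at least the quantity inside
the expectation. By~\eqref{eq:chernoff}, the complementary event has probability at most
$\delta$. So, on average over the durations, this chain succeeds from $x$ with probability
at least $u_k(x)-\delta\geq v(T,x)-\epsilon$. Some fixed choice of the durations does at
least as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
Make the target $A$ absorbing, and let $F$ be the one-step Bellman operator, with a maximum
or a minimum. We must approximate $F^K\ind{A}$. The operator $H=F-I$ is the upper or lower
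rate operator of a continuous-time decision process with $\Lambda=1$. Let
$v(t)=e^{Ht}\ind{A}$, $\epsilon'=\epsilon/4$ and $\delta=\epsilon'v_*(1)/2$, and let $K_0$
be an integer of polynomial magnitude with $K_0\geq64n^2\epsilon'^{-2}\log(1/\delta)$.

If $K<K_0$, we compute $F^K\ind{A}$ exactly by iteration. Otherwise,
Proposition~\ref{prop:uniform} with $h=1$ and Lemma~\ref{lem:positive} give
$|F^K\ind{A}-v(K)|\leq\epsilon'v(K)$. Theorem~\ref{thm:reach}(ii) provides $z$ with
$|z-v(K)|\leq\epsilon'v(K)$. Hence
\[
 |z-F^K\ind{A}|\leq\frac{2\epsilon'}{1-\epsilon'}\,F^K\ind{A}\leq\epsilon F^K\ind{A}.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from counting the satisfying assignments of a formula in conjunctive normal form,
which is \#P-complete \citep{valiant1979}. Let the formula have $\ell$ variables and $S$
satisfying assignments. As in \citep{friedman1984}, we first express $S$ as an integral. We
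then simulate the integrand with a decision process; for a related simulation of
straight-line programs in discrete time, see \citep{balaji2019}.

\emph{The integral.} For $t\in[0,1]$, let $y_1=2t-1$ and $y_{i+1}=1-2|y_i|$. If $t$ is
uniformly distributed, then each $y_i$ is uniform on $[-1,1]$, and the signs of
$y_1,\ldots,y_\ell$ are independent. Give the $i$-th variable the value $y_i$, and its
negation the value $-y_i$. Let $\chi(t)$ be the minimum, over the clauses, of the largest
value of a literal in the clause. With $\kappa=\ell+\lceil\log_2\ell\rceil+2$, put
\[
 W(t):=\min\{1,\max\{0,2^\kappa\chi(t)\}\}.
\]
If $|y_i|\geq2^{-\kappa}$ for all $i$, then $W(t)$ indicates whether the signs of the $y_i$
satisfy the formula. Therefore
\begin{equation}\label{eq:count}
 \Bigl|\int_0^1W(t)\dd t-2^{-\ell}S\Bigr|\leq\ell\,2^{-\kappa}\leq2^{-\ell}/4 .
\end{equation}

\emph{The circuit.} The function $W$ is computed from $0$, $1$ and $t$ by a polynomial
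number $d$ of additions, subtractions and binary maxima. We build a circuit with the same
inputs, whose gates are $\max$ and $\avg(a,b):=(a+b)/2$. After $j$ instructions, every
value $a$ computed so far will have the form $2^j(P_a-M_a)$, for nodes $P_a$ and $M_a$ of
the circuit. For $j=0$ take $P_a=a$ and $M_a=0$. For the next instruction use
\begin{align*}
 a+b&=2^{j+1}\bigl(\avg(P_a,P_b)-\avg(M_a,M_b)\bigr),\\
 a-b&=2^{j+1}\bigl(\avg(P_a,M_b)-\avg(M_a,P_b)\bigr),\\
 \max(a,b)&=2^{j+1}\bigl(\max\{\avg(P_a,M_b),\avg(P_b,M_a)\}-\avg(M_a,M_b)\bigr),
\end{align*}
and rescale the earlier values by averaging their nodes with $0$. This gives
$W=2^d(P-M)$, for two nodes $P$ and $M$ of a circuit with $O(d^2)$ gates. Every node $C$
computes a function $C(t)\in[0,1]$.

\emph{The decision process.} Let $s$ be one more than the number of gates. Let $\eta$ be
the largest power of two with $\eta\leq2^{-\ell-d-4}/(s+3)$, and let $\rho=\eta^{-2}$.
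There is an absorbing target, one state for each node, and two further states $x_P$ and
$x_M$. The transitions are as follows.
\begin{itemize}
 \item The input $0$ is an absorbing state outside the target.
 \item The input $t$ jumps to the target at rate $\eta$.
 \item The input $1$ jumps to the target at rate $\rho\eta$, and to the input $0$ at rate
 $\rho(1-\eta)$.
 \item An $\avg$ gate jumps to each of its arguments at rate $\rho/2$.
 \item A $\max$ gate has two actions, each of which jumps to one argument at rate $\rho$.
 \item The states $x_P$ and $x_M$ jump at rate $\eta$ to $P$ and $M$, respectively.
\end{itemize}
This process is acyclic, and its description has polynomial length. Let $v(t)$ be its
maximal reachability probability by time $t$. Call the gates and the input $1$ \emph{fast};
there are $s$ fast nodes.

For $t\in[0,1]$, the state of the input $t$ has value $1-e^{-\eta t}$, which is within
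$\eta^2$ of $\eta t$. The state of the input $1$ satisfies $v=\eta-v'/\rho$. For a gate
$C$, the equation $v'=\uQ v$ says that $v(t,C)+v'(t,C)/\rho$ is the maximum or the average
of the values of its arguments. Both operations are non-expansive and commute with
multiplication by $\eta$. Since $v'\geq0$, induction along a topological order of the
circuit gives
\[
 |v(t,C)-\eta\,C(t)|\leq\eta^2+\frac1\rho\sum_{C'}v'(t,C'),
\]
where the sum is over the fast nodes up to and including $C$. Because $0\leq v\leq1$, the
integral of the right-hand side over $[0,1]$ is at most $(s+1)\eta^2$. Finally,
$v(1,x_P)=\eta\int_0^1e^{-\eta(1-t)}v(t,P)\dd t$, and so
\[
 \Bigl|v(1,x_P)-\eta^2\int_0^1P(t)\dd t\Bigr|\leq(s+2)\eta^3 .
\]
The same holds for $M$.

Approximations of $v(1,x_P)$ and $v(1,x_M)$ with error $\epsilon=\eta^3$ therefore
determine $\int_0^1W$ with error at most $2^{d+1}(s+3)\eta\leq2^{-\ell}/8$.
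By~\eqref{eq:count} they determine $S$ with error less than $1/2$, and hence exactly. As
$\epsilon$ has polynomial length in binary, this completes the reduction.
\end{proof}

\end{document}
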